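\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[english]{babel}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\begin{document}
\title{A packing proof that Klarner's sequences have density $0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kalmynin recently showed that the orbit of $0$ under the maps $2x$, $3x+2$,
$6x+3$ has density $0$, as do five related sequences of Klarner. He derived
this from a criterion which forbids stationary measures with bounded density
on the $P$-adic integers $\mathbb Z_P$. We give a short proof of the criterion
and of the density results. The maps have an attractor in $\mathbb Z_P$, and
so many almost disjoint affine copies of it fit into $\mathbb Z_P$ that its
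Haar measure must vanish. The proof needs no Banach limits, and its conclusion
is stronger: the orbit of every set of density zero has density zero, and not
just lower density zero.
\end{abstract}

\section{Introduction and main results}

Fix $r\geq 2$ maps $A_ix=a_ix+b_i$ with integer coefficients $a_i\geq 1$,
$b_i\geq 0$, and let $W=\langle A_1,\ldots,A_r\rangle$ consist of all their
compositions, the identity included. The orbit of a set
$B\subseteq\mathbb Z_{\geq 0}$ is $W(B)=\{wb: w\in W,\ b\in B\}$. The
following question goes back to Klarner and Rado \cite{KR} and to Erd\H{o}s
and Graham \cite{EG}.

\begin{problem}
When is the orbit $W(B)$ a set of density zero?
\end{problem}

If $B$ is finite and $\sum_i 1/a_i<1$, a counting argument shows that it
always is; see Lagarias's survey \cite{Lagarias}. We are concerned with the
critical case.

\begin{definition}
The generators are \emph{balanced} if $1/a_1+\dots+1/a_r=1$.
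\end{definition}

Balanced generators with equal slopes are treated in
\cite{Klarner81,KPT}. For the slopes $2,3,6$, Klarner \cite{Klarner82} found
six free semigroups (see also \cite{KT}), and the density question for
$\langle 2x,3x+2,6x+3\rangle$ appears in Guy's list \cite{Guy}. Orbits of free
balanced semigroups have almost linear growth, by a theorem of Shamazov and
Talambutsa \cite{ST}. Nevertheless, Kalmynin \cite{Kalmynin} has proved that
in all six cases the orbit of $0$ has density zero. The purpose of this note
is to give a simpler proof of his main theorem and of this application.

Let $P$ be the product of the distinct primes dividing $a_1\cdots a_r$. We
embed $\mathbb Z$ diagonally in the compact ring
$\mathbb Z_P=\prod_{p\mid P}\mathbb Z_p$ and write $\mu$ for the Haar
probability measure on $\mathbb Z_P$. If a positive integer $c$ divides a
power of $P$, then $\mathbb Z_P/c\mathbb Z_P=\mathbb Z/c\mathbb Z$. For such
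$c$ and any $d\in\mathbb Z$, the map $x\mapsto cx+d$ is injective on
$\mathbb Z_P$, and
\begin{equation}\label{eq:scale}
\mu(cE+d)=\mu(E)/c\qquad\text{for all Borel sets }E\subseteq\mathbb Z_P.
\end{equation}
We write $a_\varphi$ for the slope of an affine map $\varphi$, and $v_q$ for
the $q$-adic valuation. A \emph{word} $w=A_{i_1}\cdots A_{i_n}$ has length
$\#w=n$ and acts as a composition, rightmost letter first. Its
\emph{prefixes} are the words $A_{i_1}\cdots A_{i_j}$, $0\leq j\leq n$.
Different words are allowed to give the same map.

\begin{definition}[\cite{Kalmynin}]
A Borel measure $\nu$ on $\mathbb Z_P$ is \emph{stationary} if
$\nu(E)=\sum_i a_i^{-1}\nu(A_i^{-1}E)$ for all Borel sets $E$. A
\emph{KR-measure} is a stationary measure that has a bounded density with
respect to $\mu$.
\end{definition}

Our proof works with the following set instead of with these measures.

\begin{definition}
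The \emph{attractor} of $A_1,\ldots,A_r$ is the compact set
\[
T=\bigcap_{n\geq 0}T_n,\qquad\text{where}\quad
T_n=\bigcup_{\#w=n}w\mathbb Z_P.
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let the generators $A_1,\ldots,A_r$ of $W$ be balanced, and assume the
following.
\begin{enumerate}
\item \emph{(Arithmetic.)} We have $P=pq$ with primes $p\neq q$, the first
generator is $A_1x=p^Nx$ with $N\geq 1$, and $q\mid a_i$ for all $i>1$.
\item \emph{(Real dynamics.)} Some compact set $K\subset\mathbb R$ with
non-empty interior satisfies $K\subseteq\bigcup_i A_i^{-1}K$.
\item \emph{(Discrete dynamics.)} Put $v=\max_i v_q(a_i)$. Each rational
point of $K$ whose reduced denominator is one of $q,q^2,\ldots,q^v$ is sent to
$0$ by some element of $W$.
\end{enumerate}
Then $\mu(T)=0$. Every stationary measure is singular with respect to $\mu$,
so the only KR-measure is zero. Moreover, $W(B)$ has density zero whenever
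$B\subseteq\mathbb Z_{\geq 0}$ does.
\end{theorem}

\begin{remark}
These are the hypotheses of \cite[Theorem~2]{Kalmynin}. Condition~2 is
phrased there, equivalently, as the existence of a map $F:K\to K$ with
$F(x)\in\{A_1x,\ldots,A_rx\}$ for all $x$. The conclusion there is that
KR-measures vanish and that $W(B)$ has \emph{lower} density zero. Density zero
is then obtained in \cite[Theorem~4]{Kalmynin} under the extra assumption
$\#(B\cap[0,x])=O(x^{1-c})$, $c>0$.
\end{remark}

In the same way, the next result strengthens \cite[Theorem~3]{Kalmynin}.

\begin{theorem}\label{thm:six}
All conclusions of Theorem~\ref{thm:main} hold for each of the semigroups
\[
\begin{array}{ll}
\langle 2x,\,3x+2,\,6x+3\rangle, & \langle 2x+1,\,3x,\,6x+2\rangle,\\[3pt]
\langle 2x,\,3x+3,\,6x+10\rangle, & \langle 2x+2,\,3x+1,\,6x\rangle,\\[3pt]
\langle 2x+2,\,3x,\,6x+15\rangle, & \langle 2x+1,\,3x+6,\,6x\rangle.
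\end{array}
\]
In particular, Klarner's six sequences $W(\{0\})$ have density zero.
\end{theorem}

The proof in \cite{Kalmynin} has three stages. A Banach limit invariant under
dilations and Ces\`aro averaging turns an orbit of positive lower density into
a KR-measure. Next, after a proof that $W$ is free, the mass of this measure on
$p^n\mathbb Z_P$ is estimated from below by means of families of ``nice'' and
``reduced'' words. Finally, a functional inequality for the counting function
leads from lower to upper density.

With the attractor, the first and third stages reduce to one inclusion of sets
(Lemma~\ref{lem:reduce}). The second becomes a packing argument in which words
are compared only two at a time (Lemma~\ref{lem:pack}), and freeness plays no
role. We do keep Kalmynin's key arithmetic idea, which is to send the fractions
$h/q^m\in K$ to $0$ (Lemma~\ref{lem:descent}) and let every $m$ contribute a
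constant to a divergent sum. The device of attaching letters $A_1$ to both ends
of a word is also his, as are the data used in Section~4. Attractors are
classical \cite{Hutchinson}, and Lemma~\ref{lem:overlap} is a standard volume
argument from the theory of self-affine tiles (cf.\ \cite{LW}). For slopes that
are powers of a single prime, Miao and Xu \cite{MX} have related $p$-adic
attractors to the dimensions of orbits. No result of these papers is assumed
below.

Section~2 reduces Theorem~\ref{thm:main} to the equality $\mu(T)=0$, which is
proved in Section~3. Theorem~\ref{thm:six} is deduced in Section~4, and
Section~5 contains two complements.

\section{From sets to the attractor}

The generators are balanced from now on. The sets $T_n$ decrease, because
$wA_i\mathbb Z_P\subseteq w\mathbb Z_P$. Hence $\mu(T_n)\to\mu(T)$.

\begin{lemma}\label{lem:reduce}
If $B\subseteq\mathbb Z_{\geq 0}$ has density zero, then the upper density of
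$W(B)$ is at most $\mu(T)$. Every stationary measure is concentrated on $T$.
\end{lemma}

\begin{proof}
For every $n$ we have
\[
W(B)\subseteq (T_n\cap\mathbb Z)\cup\bigcup_{\#w<n}wB.
\]
The finitely many sets $wB$ have density zero. The set $T_n$ is a union of
residue classes modulo $(a_1\cdots a_r)^n$, so $T_n\cap\mathbb Z$ is periodic
with density $\mu(T_n)$. Letting $n\to\infty$ gives the first claim.

If $\nu$ is stationary, then $\nu(E)=\sum_{\#w=n}a_w^{-1}\nu(w^{-1}E)$ by
iteration. For $E=\mathbb Z_P\setminus T_n$ all the preimages $w^{-1}E$ are
empty. Thus $\nu(\mathbb Z_P\setminus T_n)=0$ for every $n$, and so
$\nu(\mathbb Z_P\setminus T)=0$.
\end{proof}

Call two sets \emph{almost disjoint} if their intersection has $\mu$-measure
zero.

\begin{lemma}\label{lem:overlap}
If neither of the words $u,u'$ is a prefix of the other, then $uT$ and $u'T$
are almost disjoint.
\end{lemma}

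\begin{proof}
We have $T_{n+1}=\bigcup_iA_iT_n$. As the $T_n$ decrease and the $A_i$ are
injective, intersecting over $n$ gives $T=\bigcup_iA_iT$. On the other hand,
$\sum_i\mu(A_iT)=\mu(T)$ by \eqref{eq:scale} and balance. So the sets $A_iT$
are pairwise almost disjoint.

Let $w$ be the longest common prefix of $u$ and $u'$. Then $u$ begins with
$wA_i$ and $u'$ begins with $wA_j$, where $i\neq j$. Therefore $uT\cap u'T$ lies
in the null set $w(A_iT\cap A_jT)$.
\end{proof}

\section{The attractor is a null set}

Let $\Phi$ be the set of all affine maps $\varphi$ with integer coefficients
such that
\[
a_1\nmid a_\varphi\qquad\text{and}\qquad
A_1^k\varphi\in W\ \text{ for some }k\geq 0.
\]
Such a map need not belong to $W$. However, $a_\varphi$ is a positive divisor
of a power of $P$, so \eqref{eq:scale} applies to it. The following packing
lemma holds for any balanced generators.

\begin{lemma}\label{lem:pack}
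The subsets $\varphi A_1T$ of $\mathbb Z_P$, where $\varphi\in\Phi$, are
pairwise almost disjoint. Consequently, if
$\sum_{\varphi\in\Phi}1/a_\varphi=\infty$, then $\mu(T)=0$.
\end{lemma}

\begin{proof}
Let $\varphi,\psi\in\Phi$ be distinct. Take $k$ so large that both
$A_1^k\varphi$ and $A_1^k\psi$ belong to $W$, and represent them by words $u$
and $u'$. These words are different, since the maps are.

Suppose that $uA_1$ is a prefix of $u'A_1$. It is then a proper prefix, hence a
prefix of $u'$. Comparing slopes, we find that $a_1^{k+1}a_\varphi$ divides
$a_1^ka_\psi$, which contradicts $a_1\nmid a_\psi$. By symmetry, $u'A_1$ is not
a prefix of $uA_1$ either. Lemma~\ref{lem:overlap} now shows that
\[
A_1^k(\varphi A_1T\cap\psi A_1T)=uA_1T\cap u'A_1T
\]
is a null set. By \eqref{eq:scale}, so is $\varphi A_1T\cap\psi A_1T$.

Finally, $\varphi A_1T$ has measure $\mu(T)/(a_1a_\varphi)$, and these measures
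add up to at most $\mu(\mathbb Z_P)=1$.
\end{proof}

Assume now conditions 1--3 of Theorem~\ref{thm:main}. They serve only to make
the series in Lemma~\ref{lem:pack} diverge. For $m\geq 1$ put
\[
D_m=\{h/q^m\in K:\ h\in\mathbb Z,\ q\nmid h\}.
\]

\begin{lemma}\label{lem:descent}
There is a constant $C$ such that for all $m\geq 1$ and $s\in D_m$ some
$w\in W$ satisfies $ws=0$ and $v_q(a_w)\leq m+C$.
\end{lemma}

\begin{proof}
The set $D_1\cup\dots\cup D_v$ is finite, so condition~3 provides a $C$ that
works for $m\leq v$. We keep this $C$ and use induction on $m$.

Let $m>v$ and $s\in D_m$. Since $s\neq 0$ and $K$ is bounded, there is a
largest $t\geq 0$ for which $s'=A_1^ts=p^{Nt}s$ lies in $K$. Then $s'\in D_m$
and $A_1s'\notin K$, so condition~2 gives $A_is'\in K$ for some $i>1$. The
number $e=v_q(a_i)$ satisfies $1\leq e\leq v<m$, whence $A_is'\in D_{m-e}$. By
induction, $A_is'$ is sent to $0$ by some $w'\in W$ with
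$v_q(a_{w'})\leq m-e+C$. Take $w=w'A_iA_1^t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s\in D_m$ and take $w$ from Lemma~\ref{lem:descent}, so that
$wx=a_w(x-s)$. Write $a_w=p^{Nk}c$ with integers $k\geq 0$ and $c$, where
$p^N\nmid c$, and put
\[
\varphi_sx=c(x-s).
\]
As $a_ws=-w(0)$ is an integer, $q^m$ divides $a_w$ and hence $c$. Thus
$\varphi_s$ has integer coefficients. Since $A_1^k\varphi_s=w$, it belongs to
$\Phi$. Its slope $c$ has no prime factors other than $p$ and $q$, so
$c\leq p^Nq^{m+C}$. Different points $s$ give different maps, because $s$ is
the only zero of $\varphi_s$. Therefore
\[
\sum_{\varphi\in\Phi}\frac1{a_\varphi}\ \geq\
\frac{1}{p^Nq^C}\sum_{m\geq 1}\frac{\#D_m}{q^m}.
\]
The set $K$ contains an interval of some length $\lambda>0$, and $q$ never
divides two consecutive integers. Hence $\#D_m\geq\lambda q^m/2-1$ and the
series diverges. Lemma~\ref{lem:pack} gives $\mu(T)=0$, and the remaining
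assertions follow from Lemma~\ref{lem:reduce}.
\end{proof}

\section{The six semigroups of Klarner}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Following \cite[Section~4]{Kalmynin}, we first check conditions 1--3 for the
three semigroups in the left column. Order their generators as in the table.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l|c|c|ccc}
j & A_1,\ A_2,\ A_3 & p,q & K & A_1^{-1}K & A_2^{-1}K & A_3^{-1}K\\ \hline
1 & 2x,\ 3x+2,\ 6x+3 & 2,3 & [-1,0]
  & [-\frac12,0] & [-1,-\frac23] & [-\frac23,-\frac12]\\
2 & 2x,\ 3x+3,\ 6x+10 & 2,3 & [-2,0]
  & [-1,0] & [-\frac53,-1] & [-2,-\frac53]\\
3 & 3x,\ 2x+2,\ 6x+15 & 3,2 & [-3,0]
  & [-1,0] & [-\frac52,-1] & [-3,-\frac52]
\end{array}
\]
In each row the generators are balanced, condition~1 holds with $N=1$, and the
three preimages cover $K$. Also $v=1$, and every point of $K$ with reduced
denominator $q$ occurs in one of the following chains:
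\begin{align*}
j=1:&\quad -\tfrac13\xrightarrow{A_1}-\tfrac23\xrightarrow{A_2}0;\\
j=2:&\quad -\tfrac13\xrightarrow{A_1}-\tfrac23\xrightarrow{A_1}-\tfrac43
 \xrightarrow{A_2}-1\xrightarrow{A_2}0,\qquad -\tfrac53\xrightarrow{A_3}0;\\
j=3:&\quad -\tfrac12\xrightarrow{A_1}-\tfrac32\xrightarrow{A_2}-1
 \xrightarrow{A_2}0,\qquad -\tfrac52\xrightarrow{A_3}0.
\end{align*}
So Theorem~\ref{thm:main} applies to these three semigroups.

The reflection $Ux=-x-j$ is an involution of $\mathbb Z_P$ that preserves
$\mu$. Conjugation by $U$ turns $ax+b$ into $ax+(a-1)j-b$. It therefore carries
the generators in row $j$ to those of the $j$-th semigroup in the right column
of Theorem~\ref{thm:six}. Since $UwU\mathbb Z_P=Uw\mathbb Z_P$ for every word
$w$, the attractor of the conjugated generators is $UT$. This is again a null
set, and Lemma~\ref{lem:reduce} finishes the proof.
\end{proof}

\section{Conclusion}

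The attractor also yields the density-to-measure theorem of \cite{Kalmynin},
although we had no need of it. For any balanced generators, \eqref{eq:scale}
and the almost disjoint decomposition $T=\bigcup_iA_iT$ give
\[
\sum_{i=1}^r\frac{1}{a_i}\,\mu(T\cap A_i^{-1}E)
=\sum_{i=1}^r\mu(A_iT\cap E)=\mu(T\cap E).
\]
Thus the restriction of $\mu$ to $T$ is a stationary measure majorized by
$\mu$. By Lemma~\ref{lem:reduce}, it is non-zero as soon as some set of density
zero has an orbit of positive upper density. This is
\cite[Theorem~1]{Kalmynin}, with an explicit measure and with upper density in
place of lower density. We also see that a non-zero KR-measure exists if and
only if $\mu(T)>0$, so nothing is lost in passing from measures to the
attractor. The general inequality between upper and lower densities in
\cite[Theorem~4]{Kalmynin} is neither used nor reproved here.

Finally, Theorem~\ref{thm:main} covers the infinite family of
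\cite[Section~5]{Kalmynin}, generated by $px$ and the maps $pqx+b$ with
$q\leq b<pq$, where $p\neq q$ are primes. These generators are balanced, $v=1$,
and the preimages $[-1/p,0]$ and $[-(b+1)/(pq),-b/(pq)]$ of $K=[-1,0]$ cover
$K$. Given a point $-h/q$ with $0<h<q$, we may apply $px$ repeatedly until
$q\leq ph<pq$, and then the generator $pqx+ph$ sends it to $0$. Hence these
semigroups, too, take every set of density zero to an orbit of density zero.

\end{document}
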